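\documentclass[a4paper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\quant}{\mathsf{quant}}
\newcommand{\QN}{\mathsf{QN}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\strucA}{\mathcal A}
\newcommand{\strucB}{\mathcal B}
\newcommand{\logic}{\mathcal L}
\newcommand{\klogic}{\mathcal{L}^k}
\newcommand{\exklogic}{\exists^{+}\klogic}
\newcommand{\Z}{\mathbb Z}

\title{Announcing the Next Pebble: A Short Proof of the Quantifier Number Lower Bound for \texorpdfstring{$k$}{k} Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many quantifiers can a sentence of $k$-variable first-order logic ($\klogic$) need in order to tell two $n$-element structures apart? Vinall-Smeeth showed that the answer is at least $2^{\Omega(n)}$ for every $k\ge 3$. We give a short, self-contained proof of this theorem. In place of games on sets of structures we use the ordinary pebble game, with Spoiler announcing which pebble will be lifted next. Duplicator's whole strategy is to flip at most one bit per round. The exponential succinctness gap between $\logic^{k+1}$ and $\klogic$ follows at once. We then compress the construction to obtain the bounds $2^{\Omega((n/\log n)^{k-1})}$ for $\klogic$ and $2^{\Omega((n/\log n)^{2k-2})}$ for its existential-positive fragment. Both are optimal up to polylogarithmic factors in the exponent.
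\end{abstract}

\section{Introduction}

Pebble games are the standard way to show that two finite structures are hard to tell apart in $\klogic$, first-order logic with $k$ variables. The number of rounds Spoiler needs in the $k$-pebble game is the least quantifier depth ($\QD$) of a separating sentence \cite{Imm82}. A finer measure is the quantifier number ($\QN$), which counts all the quantifiers of a sentence rather than those on one branch \cite{Imm81}. It is harder to bound from below, because a single subformula may deal with many of Duplicator's replies at once.

Vinall-Smeeth asked how large the $\QN$ needed to separate two $n$-element structures in $\klogic$ can be. His main result is the following.

\begin{theorem}[{\cite[Theorem 1]{VS24}}]\label{thm:main}
Let $k\ge 3$. There is an $\varepsilon>0$ such that, for all sufficiently large $n$, some two $n$-element $k$-ary structures are distinguished by $\klogic$ and yet satisfy the same $\klogic$-sentences with fewer than $2^{\varepsilon n}$ quantifiers.
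\end{theorem}

The original proof passes through the quantifier-variable tree (QVT) game and a second game derived from it, both played on sets of pebbled structures. Duplicator maintains special families of boards, meets backward moves with isomorphisms between initial segments of the structures, and uses different structures for odd and even $k$. The purpose of this paper is to give a proof that needs none of this.

There are two ideas. The first is that Duplicator may look at the formula. Among the subformulas that could be used next she finds the one with the most quantifiers, and she treats the variable it binds as Spoiler's announcement of the next pebble to be lifted. Each time she makes the announcement useless, the remaining number of quantifiers halves. The second idea is to spread each unknown of a system of XOR equations over $k-1$ elements. Spoiler then remembers at most one unknown between rounds and announces at most one other, so an equation with three unknowns always leaves Duplicator one that she can change.

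Our structures use four relation symbols, independently of $n$. The sentence that separates them also gives the succinctness theorem of \cite{VS24}, now over a fixed signature.

\begin{theorem}[{\cite[Theorem 2]{VS24}}]\label{thm:suc}
Let $k\ge 3$. There are an $\varepsilon>0$ and arbitrarily long sentences $\phi\in\logic^{k+1}$ that can be expressed in $\klogic$, but only by sentences of size at least $2^{\varepsilon|\phi|}$.
\end{theorem}

The upper bound that accompanies Theorem~\ref{thm:main} in \cite{VS24} is $2^{O(n^{k-1}\log n)}$, and closing the gap is left there as a problem. Our argument nearly does so, once the unknowns are packed more densely.

\begin{theorem}\label{thm:tight}
Theorem~\ref{thm:main} remains true with $2^{\varepsilon(n/\log n)^{k-1}}$ in place of $2^{\varepsilon n}$.
\end{theorem}

For the existential-positive fragment $\exklogic$, the bounds in \cite{VS24} are $2^{\Omega(n^{2k-4})}$ for $k\ge 4$, and $2^{O(n^{2k-2}\log n)}$. The lower bound is lifted from a $\QD$ bound of Berkholz \cite{Ber14}. We prove a stronger one directly.

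\begin{theorem}\label{thm:ex}
Let $k\ge 3$. There is an $\varepsilon>0$ such that, for all sufficiently large $n$, some two $n$-element $k$-ary structures are distinguished by $\exklogic$ and yet satisfy the same $\exklogic$-sentences with fewer than $2^{\varepsilon(n/\log n)^{2k-2}}$ quantifiers.
\end{theorem}

Section~\ref{s:game} relates announcements to $\QN$, and Section~\ref{s:lb} gives the construction. These two sections contain the complete proofs of Theorems~\ref{thm:main} and~\ref{thm:suc} and use no outside results. Sections~\ref{s:tight} and~\ref{s:ex} are needed only for Theorems~\ref{thm:tight} and~\ref{thm:ex}.

\subparagraph{Related Work}
Games for $\QN$ go back to Immerman \cite{Imm81} and were revived by Fagin, Lenchner, Regan and Vyas \cite{FLRV25}. The QVT game is due to Carmosino et al.\ \cite{CFIKLS24} and is a relative of the formula size game of Adler and Immerman \cite{AI03}.

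The closest work is \cite{VS24}, and we keep its underlying mechanism. Elements carry vectors of bits, sums over $k-1$ elements make the right pebble to lift depend on Duplicator's reply, and gadgets with this property are chained together. The way we save a variable, by distributing a universal quantifier, is also taken from there. What is new is the reduction in Section~\ref{s:game}, together with a system of equations for which Duplicator's invariant only says that all unknowns beyond some level are zero. Encoding XOR equations in pairs of structures is a classical technique \cite{Imm81,CFI92,BN16}.

The halving argument is of the kind used in Prover--Delayer games for tree-like resolution \cite{PI00}, which also influenced \cite{VS24}. A pebble game in which Spoiler reveals all moves in advance was studied by Montacute and Shah \cite{MS22}.

In Section~\ref{s:tight} we borrow compression by coprime periods from Grohe, Lichter, Neuen and Schweitzer \cite{GLNS23}, and the extension property of random structures from Fagin \cite{Fag76}. Such compression has been combined with forced branching to bound the size of tree-like refutations \cite{BLV25} and of graphs whose homomorphism counts distinguish two given graphs \cite{LV26}. Those results hold for graphs but concern other measures. As for succinctness, Grohe and Schweikardt \cite{GS05} proved an exponential gap between $\logic^4$ and $\logic^3$ on linear orders. Uezato and Nakamura \cite{UN26} recently proved one between $\logic^3$ and $\logic^2$, also with the help of random colourings.

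\section{Preliminaries}\label{s:prelims}

\subparagraph{Structures and Logics}
Structures are finite and relational, without nullary relations. A structure is \emph{$k$-ary} if its relations have arity at most $k$. The logic $\klogic$ consists of the first-order formulas, with equality, whose variables are among $x_1,\dots,x_k$. Its fragment $\exklogic$ is built from atoms using $\wedge$, $\vee$ and $\exists$. We write $\quant(\phi)$ for the number of occurrences of quantifiers in $\phi$, and $|\phi|$ for its length. We read $\forall x$ as $\neg\exists x\neg$. To apply a formula to another tuple of distinct variables we permute its variables throughout, so that no extra variable is needed. We write $[n]=\{1,\dots,n\}$, and logarithms are to base two.

\subparagraph{Positions}
Fix structures $\strucA$ and $\strucB$. We refer to $x_1,\dots,x_k$ as \emph{pebbles}. A \emph{position} $\pi=(\alpha,\beta)$ is a pair of assignments of the same set of pebbles, $\alpha$ into $\strucA$ and $\beta$ into $\strucB$. We write $\pi-y$ for $\pi$ with the pebble $y$ removed, if it is present. A formula whose free variables are all assigned by $\pi$ \emph{separates} $\pi$ if it holds in exactly one of $(\strucA,\alpha)$ and $(\strucB,\beta)$. The position is a \emph{partial isomorphism} if no atom separates it. It is a \emph{partial homomorphism} if every atom true in $(\strucA,\alpha)$ is true in $(\strucB,\beta)$.

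A \emph{move} at $\pi$ places a pebble not used by $\pi$ on an element of one of the structures. A \emph{reply} is a position obtained by then placing that pebble in the other structure too. In particular, moves are only made at positions with at most $k-1$ pebbles.

\section{The Pebble Game with Announcements}\label{s:game}

Suppose that, with each move, Spoiler announces the pebble $y$ to be lifted next. Spoiler may break this promise, and Duplicator aims to lose ground only when that happens. In the following definition the index $h$ records how much ground she has lost.

\begin{definition}\label{def:strategy}
An \emph{$m$-stage strategy} on $\strucA,\strucB$ is a sequence $D_1,\dots,D_m$ of sets of positions, each closed under removing pebbles, such that $D_1$ contains the empty position and the following holds. For every $h<m$, every $\pi\in D_h$, every move at $\pi$ and every pebble $y$, there is a reply $\pi'$ such that
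\begin{enumerate}
\item[(1)] $\pi'$ is a partial isomorphism,
\item[(2)] $\pi'\in D_{h+1}$, and
\item[(3)] $\pi'-y\in D_h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:halving}
If there is an $m$-stage strategy on $\strucA,\strucB$, then every $\klogic$-sentence that distinguishes them has at least $2^{m-1}$ quantifiers.
\end{lemma}

\begin{proof}
We show by induction on $\phi$ that if a formula $\phi=\exists x\,\psi$ of $\klogic$ separates some $\pi\in D_h$, then $\quant(\phi)\ge 2^{m-h}$. This suffices, since a distinguishing sentence is a Boolean combination of sentences of this form, one of which must separate the empty position.

The case $h=m$ is trivial, so let $h<m$. As $x$ is not free in $\phi$, we may replace $\pi$ by $\pi-x$. Consider the move that places $x$ on a witness for $\psi$, on the side where $\phi$ is true. The other side has no witness, so $\psi$ separates every reply.

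Write $\psi$ as a Boolean combination of atoms and of formulas $\psi_1,\dots,\psi_s$ that begin with a quantifier, where $\psi_1$ has the most quantifiers. Let $y$ be the variable bound by the first quantifier of $\psi_1$, or any variable if $s=0$. Take the reply $\pi'$ given by Definition~\ref{def:strategy}. By (1), some $\psi_j$ separates $\pi'$.

If $j=1$, then $\psi_1$ also separates $\pi'-y$, because $y$ is not free in it. By (3) and induction, $\quant(\phi)\ge\quant(\psi_1)\ge 2^{m-h}$. If $j\ne 1$, then by (2) and induction
\[
\quant(\phi)\ge\quant(\psi_1)+\quant(\psi_j)\ge 2\,\quant(\psi_j)\ge 2\cdot 2^{m-h-1}.\qedhere
\]
\end{proof}

\section{An Exponential Lower Bound}\label{s:lb}

Fix $k\ge 3$ and $m\ge 1$. We build two structures with $O(m)$ elements, separate them in $\klogic$, and give an $m$-stage strategy on them.

\subsection{The Structures}\label{ss:structures}

Call the numbers $1,\dots,2m+k-1$ \emph{colours}. The \emph{faces} are the following distinct sets of $k-1$ colours:
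\begin{align*}
G_i&=\{2i+1,\dots,2i+k-1\} &&(0\le i\le m),\\
L_i&=\{2i-1\}\cup\{2i+1,\dots,2i+k-2\} &&(1\le i\le m),\\
R_i&=\{2i\}\cup\{2i+1,\dots,2i+k-2\} &&(1\le i\le m).
\end{align*}
The index $i$ is the \emph{level} of the face. We treat the faces as unknowns over $\Z_2$. For $i\in[m]$, the \emph{equations of level $i$} are
\[
G_{i-1}+L_i+R_i=0,\qquad L_i+G_i=0,\qquad R_i+G_i=0.
\]
The \emph{support} of an equation is the union of its faces. The three supports at level $i$ are
\[
\{2i-1,\dots,2i+k-2\},\qquad\{2i-1\}\cup G_i,\qquad\{2i\}\cup G_i.
\]
So every support has exactly $k$ colours, and different equations have different supports. Moreover, the first $k-1$ colours of a support form the first face of its equation.

The universe $U$ consists of all pairs $(t,v)$, where $t$ is a colour and $v$ is a vector with one bit $v[F]$ for each face $F\ni t$. We say that $(t,v)$ has colour $t$. A tuple \emph{lies over} a set of colours if its entries have exactly these colours, once each and in increasing order. The \emph{label} of a tuple over a face $F$ is the sum in $\Z_2$ of the bits $v[F]$ of its entries. Different faces use different bits, which gives the following.
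\begin{enumerate}
\item[(P1)] Given at most $k-1$ elements of distinct colours and a further colour $t$, we can choose an element of colour $t$ so that the tuples it completes over faces have any prescribed labels.
\end{enumerate}
A tuple over the support of an equation has a subtuple over each face of the equation. It \emph{satisfies} the equation if the labels of these subtuples do. Both $\strucA$ and $\strucB$ have universe $U$ and four relations.
\begin{itemize}
\item $T$ contains the tuples that satisfy a three-term equation.
\item $E$ contains the tuples that satisfy a two-term equation.
\item $Z$ contains the tuples over $G_m$ with label $0$.
\item $S$ contains the tuples over $G_0$ with label $0$ in $\strucA$, and those with label $1$ in $\strucB$.
\end{itemize}

A face containing $t$ has its least element among $t-k+1,\dots,t$, and at most two faces have the same least element. So $t$ lies in at most $2k$ faces, and $|U|\le 4^k(2m+k-1)$. We can increase $|U|$ to any larger number by adding colours that lie in no face, as each contributes one element. Everything below allows for such colours.

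\begin{example}
For $k=3$ the first faces are $G_0=\{1,2\}$, $L_1=\{1,3\}$, $R_1=\{2,3\}$ and $G_1=\{3,4\}$. Spoiler pebbles a pair over $G_0$, where $S$ forces the labels in the two structures to differ. When the third pebble is placed on colour $3$, the relation $T$ forces the labels to differ on exactly one of $L_1$ and $R_1$, and Duplicator chooses which. To carry the difference on to $G_1$, Spoiler must next lift the pebble on colour $2$ in the first case, and the pebble on colour $1$ in the second. No announcement is right in both cases.
\end{example}

\subsection{A Separating Sentence}\label{ss:sentence}

It is convenient to begin with $k+1$ variables. Define formulas $\theta_i(x_1,\dots,x_{k-1})$ by $\theta_m:=Z(x_1,\dots,x_{k-1})$ and
\begin{align*}
\theta_{i-1}:=\exists x_k\Big(&T(x_1,\dots,x_k)\wedge\forall x_{k+1}\big(\\
&[E(x_1,x_3,\dots,x_{k+1})\vee E(x_2,x_3,\dots,x_{k+1})]\to\theta_i(x_3,\dots,x_{k+1})\big)\Big).
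\end{align*}
Let $\phi_m:=\exists x_1\dots\exists x_{k-1}\,(S(x_1,\dots,x_{k-1})\wedge\theta_0)$.

\begin{lemma}\label{lem:sentence}
The sentence $\phi_m$ holds in $\strucA$, fails in $\strucB$, and is logically equivalent to a sentence of $\klogic$.
\end{lemma}

\begin{proof}
We claim that, in both structures, a tuple over $G_i$ satisfies $\theta_i$ exactly when its label is $0$. This is clear for $i=m$. Assume it for $i$, and let $(x_1,\dots,x_{k-1})$ lie over $G_{i-1}$.

The atom $T(x_1,\dots,x_k)$ says that $(x_1,x_3,\dots,x_k)$ lies over $L_i$, that $(x_2,x_3,\dots,x_k)$ lies over $R_i$, and that their labels add up to the label of $(x_1,\dots,x_{k-1})$. For either of these two tuples, the corresponding $E$-atom says that $(x_3,\dots,x_{k+1})$ lies over $G_i$ and has the same label as that tuple. Such an $x_{k+1}$ exists by (P1). Hence the universal subformula says that the labels over $L_i$ and $R_i$ are both $0$. So $\theta_{i-1}$ forces the label over $G_{i-1}$ to be $0$. Conversely, if that label is $0$, then (P1) provides an $x_k$ making the other two labels $0$. This proves the claim.

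By (P1) some tuple over $G_0$ has label $0$. It follows that $\phi_m$ holds in $\strucA$ and fails in $\strucB$.

Finally, distribute $\forall x_{k+1}$ over the two disjuncts. This turns the universal subformula into a conjunction of two formulas, in the first of which $x_2$ is not free and in the second of which $x_1$ is not free. We can therefore rewrite it as
\begin{align*}
&\forall x_2\,\big(E(x_1,x_3,\dots,x_k,x_2)\to\theta_i(x_3,\dots,x_k,x_2)\big)\\
{}\wedge{}&\forall x_1\,\big(E(x_2,x_3,\dots,x_k,x_1)\to\theta_i(x_3,\dots,x_k,x_1)\big).
\end{align*}
By downward induction, every $\theta_i$ is equivalent to a formula of $\klogic$.
\end{proof}

The resulting sentence has quantifier depth $2m+k-1$. So the lower bound that follows is also an exponential gap between $\QD$ and $\QN$.

\subsection{Duplicator's Strategy}\label{ss:duplicator}

Duplicator only needs to keep track of the faces on which labels differ. A \emph{pattern} is a function $e$ from faces to $\Z_2$. A \emph{shift} is a permutation $g$ of $U$ of the form $(t,v)\mapsto(t,v+g_t)$, for some vectors $g_t$. Its pattern is given by $e(F)=\sum_{t\in F}g_t[F]$. A position $(\alpha,\beta)$ \emph{has pattern $e$} if $\beta=g\circ\alpha$ for some shift $g$ with pattern $e$. A position may have many patterns. It \emph{covers} a face if every colour of the face carries a pebble.

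\begin{lemma}\label{lem:patterns}
The empty position has every pattern. If $\pi=(\alpha,\beta)$ has pattern $e$, then the following hold.
\begin{enumerate}
\item[(P2)] The map $\alpha(x)\mapsto\beta(x)$ is a well-defined, colour-preserving injection. It adds $e(F)$ to the label of every pebbled tuple over a face $F$.
\item[(P3)] $\pi$ has every pattern $e'$ that agrees with $e$ on the faces covered by $\pi$.
\item[(P4)] Every position $\pi-y$ has pattern $e$, and every move at $\pi$ has a reply with pattern $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a shift witnessing that $\pi$ has pattern $e$. Property (P2) is immediate, and for (P4) we reply according to $g$ or $g^{-1}$. For (P3), take each face $F$ with $e'(F)\ne e(F)$, choose a colour $t\in F$ that carries no pebble, and flip $g_t[F]$. The statement about the empty position is a special case of (P3).
\end{proof}

\begin{lemma}\label{lem:duplicator}
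There is an $m$-stage strategy on $\strucA,\strucB$.
\end{lemma}

\begin{proof}
Call a pattern $e$ \emph{$h$-good} if $e(G_0)=1$ and $e(F)=0$ for every face $F$ of level greater than $h$. Let $D_h$ be the set of positions that have an $h$-good pattern. These sets contain the empty position and are closed under removing pebbles, and $D_h\subseteq D_{h+1}$.

Let $1\le h<m$, let $\pi$ have an $h$-good pattern $e$, and fix a move and a pebble $y$. Duplicator will reply in the colour that Spoiler played. So we already know the set $X$ of colours that will carry a pebble, and the set $X_y$ of colours that will carry a pebble other than $y$. Since $\pi$ has at most $k-1$ pebbles, it covers at most one face, which we call \emph{held}. Likewise $X_y$ contains at most one face, which we call \emph{announced}. Since $|X|\le k$, at most one equation has its support inside $X$.

If there is no such equation, or if $e$ satisfies it, put $e':=e$. Otherwise let $i$ be its level. We obtain $e'$ by flipping the value of $e$ on one face of the equation, chosen as follows.

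\smallskip\noindent\underline{Case 1:} $i\le h$. The equation contains two faces of level $i$. Flip one that is not held. Then $e'$ is $h$-good.

\smallskip\noindent\underline{Case 2:} $i>h$. As $e$ violates the equation, one of its faces has value $1$ and hence level at most $h$. So the equation is $G_h+L_{h+1}+R_{h+1}=0$. Of its three faces, flip one that is neither held nor announced. Then $e'$ is $(h+1)$-good.

\smallskip
Note that neither $G_0$ nor $G_m$ is ever flipped, because $1\le h<m$. The held face is not flipped either, so $\pi$ has pattern $e'$ by (P3). By (P4) there is a reply $\pi'$ with pattern $e'$, and so $\pi'\in D_{h+1}$.

By (P2), $\pi'$ is a partial isomorphism. Indeed, it respects $T$ and $E$ because $e'$ satisfies any equation supported inside $X$. It respects $Z$ because $e'(G_m)=0$, and it respects $S$ because $e'(G_0)=1$.

Finally, $\pi'-y$ has pattern $e'$, which is $h$-good except possibly in Case~2. In that case $e'$ agrees with $e$ on the announced face, so $\pi'-y$ has pattern $e$ by (P3). Either way $\pi'-y\in D_h$.
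\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the largest $m$ with $4^k(2m+k-1)\le n$, and pad $U$ to $n$ elements. The structures are distinguished by $\klogic$, by Lemma~\ref{lem:sentence}. By Lemmas~\ref{lem:halving} and~\ref{lem:duplicator} this takes at least $2^{m-1}$ quantifiers, and $m-1\ge n/4^{k+1}$ for large $n$.
\end{proof}

\subsection{Succinctness}

\begin{proof}[Proof of Theorem~\ref{thm:suc}]
The sentence $\phi_m\in\logic^{k+1}$ has length $\Theta(m)$ and can be expressed in $\klogic$. Every equivalent $\klogic$-sentence distinguishes $\strucA$ from $\strucB$, and so has at least $2^{m-1}$ quantifiers.
\end{proof}

\section{An Almost Tight Lower Bound}\label{s:tight}

With $N$ colours there is room for $\Theta(N^{k-1})$ faces, but we have used only $O(N)$. We now reuse colours periodically. We can then no longer afford one bit for each face containing a colour, so we choose the labels at random instead.

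\subsection{Reusing Colours}

Let $M=2k+1$ and $N\ge 1$. By Bertrand's postulate each interval $(r,2r]$, for an integer $r\ge 1$, contains a prime. So there are $2M$ distinct primes $p_0,\dots,p_{M-1},q_0,\dots,q_{M-1}$ in $(N,4^MN]$. For an integer $t$, let $j=t\bmod M$ and put
\[
c(t):=(j,\ t\bmod p_j),\qquad c'(t):=(j,\ t\bmod q_j).
\]
Each of these maps takes at most $M4^MN$ values and is injective on any $M$ consecutive integers. The second is needed only in Section~\ref{s:ex}. Call a set of integers \emph{narrow} if it has at least $k-1$ elements and any two of them differ by at most $k$. All faces and supports are narrow.

\begin{lemma}\label{lem:crt}
Distinct narrow subsets of $[N^{k-1}]$ have distinct images under $c$. Distinct narrow subsets of $[N^{2k-2}]$ have distinct images under $t\mapsto(c(t),c'(t))$.
\end{lemma}

\begin{proof}
Suppose that narrow sets $X$ and $Y$ have the same image, and pair each $t\in X$ with the $t'\in Y$ that has the same value. The differences $t'-t$ are multiples of $M$ and lie within $2k<M$ of each other, so they all equal one number $\delta$. The elements of $X$ have distinct residues modulo $M$. Hence $\delta$ is divisible by $k-1$ distinct primes greater than $N$ in the first case, and by $2k-2$ such primes in the second. It follows that $\delta=0$.
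\end{proof}

\subsection{Random Labels}

\begin{lemma}\label{lem:random}
Let $n$ be large, and let an $n$-element set $U$ be divided into colour classes of size at least $s:=\lceil k2^k\log n\rceil$. There is a labelling $\lambda$ of the $(k-1)$-subsets of $U$ by bits with the following property. For every $X\subseteq U$ with $|X|\le k-1$ and every colour, some $b\notin X$ of that colour gives any prescribed values to the labels $\lambda(Y\cup\{b\})$, where $Y$ ranges over the $(k-2)$-subsets of $X$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. There are $O(n^k)$ choices of $X$, the colour and the prescribed values. For each of them there are at least $s-k$ candidates $b$, which succeed independently with probability at least $2^{1-k}$. So the probability of any failure is at most $O(n^k)\cdot\exp(-2^{1-k}(s-k))=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
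Let $N=\lfloor n/(M4^Ms)\rfloor$, and take the largest $m$ with $2m+k-1\le N^{k-1}$. Then $m=\Theta((n/\log n)^{k-1})$. Colour an $n$-element set $U$ with the values of $c$, using each at least $s$ times, and take $\lambda$ from Lemma~\ref{lem:random}.

Replace every face and support by its image under $c$, keeping the order of its elements. By Lemma~\ref{lem:crt}, the faces are still distinct sets of $k-1$ colours and the supports are still distinct sets of $k$ colours. Let the label of a tuple over a face be the value of $\lambda$ on its set of entries, and define $\strucA$ and $\strucB$ as before. Say that a position has pattern $e$ if it satisfies the conclusion of (P2).

The proofs of Lemmas~\ref{lem:sentence} and~\ref{lem:duplicator} use labels and patterns only through (P1) and Lemma~\ref{lem:patterns}, so it remains to check these. Property (P1) follows from Lemma~\ref{lem:random}. All of Lemma~\ref{lem:patterns} now holds by definition, except for the existence of replies in (P4).

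By symmetry, consider a move to an element $a$ of $\strucA$, and let $f$ be the injection defined by the position. If $a$ is already pebbled, reply with $f(a)$. Otherwise we need an element $b$, of the same colour as $a$ and outside the image of $f$, such that
\[
\lambda(f(Y)\cup\{b\})=\lambda(Y\cup\{a\})+e(F)
\]
whenever $Y$ is a set of $k-2$ pebbled elements and the colours of $Y\cup\{a\}$ form a face $F$. The sets $f(Y)$ are distinct, so Lemma~\ref{lem:random} provides such a $b$. Lemma~\ref{lem:halving} again gives the bound $2^{m-1}$.
\end{proof}

\section{An Existential Lower Bound}\label{s:ex}

In the existential-positive setting Duplicator need not preserve colours. The two structures can therefore be compressed with different periods, which doubles the exponent. Call a strategy \emph{existential} if it satisfies Definition~\ref{def:strategy} for moves in $\strucA$, with `partial homomorphism' in (1).

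\begin{lemma}\label{lem:exhalving}
If there is an existential $m$-stage strategy on $\strucA,\strucB$, then every $\exklogic$-sentence that is true in $\strucA$ and false in $\strucB$ has at least $2^{m-1}$ quantifiers.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:halving}, reading `separates' as `is true in $\strucA$ and false in $\strucB$'. The witness is then always in $\strucA$. If a combination of formulas by $\wedge$ and $\vee$ separates a partial homomorphism in this sense, then so does one of these formulas, and it cannot be an atom.
\end{proof}

\subsection{The Structures}

Choose $N$, $U$ and $\lambda$ as in the proof of Theorem~\ref{thm:tight}, but colour $U$ with the values of $c'$. Take the largest $m$ with $2m+k-1\le N^{2k-2}$. Faces are again the sets of integers defined in Section~\ref{ss:structures}. The universe of $\strucB$ is $U$. The universe of $\strucA$ consists of the \emph{names}
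\[
a(t):=(c(t),\min\{t,k+1\}),\qquad t\in[2m+k-1].
\]
For large $n$ there are at most $n$ names. An integer $t\le k$ shares its name with no other integer.

A partial map $f$ from names to $U$ \emph{activates} a face $F$ if it sends $a(t)$ to an element of colour $c'(t)$ for each $t\in F$, and $\lambda(f(a(F)))=1$. By Lemma~\ref{lem:crt}, a map defined on at most $k-1$ names activates at most one face.

The \emph{successors} of $G_{i-1}$ are $L_i$ and $R_i$, and the only successor of $L_i$ or $R_i$ is $G_i$. Every successor of $F$ contains $\max F+1$ and is contained in $F^+:=F\cup\{\max F+1\}$. We impose the following \emph{rules}.
\begin{itemize}
\item The start rule, on the set $[k]$: $L_1$ or $R_1$ is activated.
\item The rule of a face $F\ne G_0,G_m$, on $F^+$: if $F$ is activated, then so is one of its successors.
\item The end rule, on $G_m$: the face $G_m$ is not activated.
\end{itemize}
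Each rule has its own relation symbol. If the rule is on $\{t_1<\dots<t_r\}$, then in $\strucA$ the relation contains only $(a(t_1),\dots,a(t_r))$. In $\strucB$ it contains all $(b_1,\dots,b_r)$ for which the map $a(t_j)\mapsto b_j$ obeys the rule.

To separate the structures, let $\eta_{G_m}$ be the atom of the end rule. For $F\ne G_0,G_m$, let $P_F$ be the symbol of its rule and put
\[
\eta_F(x_1,\dots,x_{k-1}):=\exists x_k\Big(P_F(x_1,\dots,x_k)\wedge\bigwedge_{F'}\eta_{F'}(\bar x_{F'})\Big).
\]
Here $F'$ ranges over the successors of $F$, and $\bar x_{F'}$ is the subtuple of $(x_1,\dots,x_k)$ corresponding to $F'\subseteq F^+$. By induction, $\eta_F$ holds in $\strucA$ of the names of $F$, and holds in $\strucB$ only of tuples that do not activate $F$. Now consider the $\exklogic$-sentence saying that some tuple is in the start relation and its subtuples satisfy $\eta_{L_1}$ and $\eta_{R_1}$. It is true in $\strucA$ and false in $\strucB$.

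\subsection{Duplicator's Strategy}

\begin{lemma}\label{lem:exduplicator}
There is an existential $m$-stage strategy on $\strucA,\strucB$.
\end{lemma}

\begin{proof}
Let $D_h$ consist of the positions for which $\alpha(x)\mapsto\beta(x)$ is a well-defined injection $f$ that activates no face of level greater than $h$, and that sends each pebbled name $a(t)$ with $t\le k$ to colour $c'(t)$. Let $h<m$ and $\pi\in D_h$, and fix a move to a name $u$ and a pebble $y$.

If $u$ is already pebbled, Duplicator replies with $f(u)$. With at most $k-1$ names pebbled only the end rule can apply, and it is obeyed because $h<m$. So assume that $u$ is new.

Say that a rule \emph{fires} if all its names are pebbled after the move, and it is either the start rule or the rule of a face activated by $f$. At most one rule fires, since $f$ activates at most one face and the rule of any face involves an integer greater than $k$. Duplicator uses Lemma~\ref{lem:random} to choose her reply $b$ outside the image of $f$. Call a $(k-1)$-set of pebbled elements of $U$ \emph{new} if it contains $b$.

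\smallskip\noindent\underline{Case 1:} No rule fires. She gives every new set label $0$. If $u=a(t)$ with $t\le k$, she takes $b$ of colour $c'(t)$.

\smallskip\noindent\underline{Case 2:} A rule on a set $X$ fires. Write $u=a(t)$ with $t\in X$. For the start rule, let $F'$ be one of $L_1=[k]\setminus\{2\}$ and $R_1=[k]\setminus\{1\}$ that contains $t$. For the rule of a face $F$ we have $t=\max F+1$, and we let $F'$ be a successor of $F$. If $F$ has two successors, we pick one whose names will not all carry pebbles other than $y$. This is possible because the two together have $k$ names. Duplicator takes $b$ of colour $c'(t)$, gives the image of $a(F')$ label $1$, and gives all other new sets label $0$.

\smallskip
In Case~1 no additional face is activated. In Case~2 exactly one is, namely $F'$, and so the rule that fired is obeyed. The face $F'$ is not $G_m$, since $f$ activates no face of level $m$. The rule of $F'$ does not yet apply: it involves $\max X+1$, whose name is not in $a(X)$ because $X\cup\{\max X+1\}$ lies within $k+2\le M$ consecutive integers. Thus all rules whose names are pebbled are obeyed, and the reply $\pi'$ is a partial homomorphism.

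Finally, $F'$ has level at most $h$ unless $F=G_h$. In that case its level is $h+1$, and it is no longer activated once $y$ is removed. Hence $\pi'\in D_{h+1}$ and $\pi'-y\in D_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Carry out the construction with $\lfloor n/2\rfloor$ in place of $n$, so that $m=\Theta((n/\log n)^{2k-2})$. Add a disjoint copy of $\strucB$ to $\strucA$, and pad both structures to $n$ elements with isolated elements. The sentence above still separates them. The strategy of Lemma~\ref{lem:exduplicator} extends by answering all moves on the added elements according to a fixed homomorphism into $\strucB$. So, by Lemma~\ref{lem:exhalving}, an $\exklogic$-sentence that is true in $\strucA$ and false in $\strucB$ has at least $2^{m-1}$ quantifiers. No such sentence is true in $\strucB$ and false in $\strucA$, because $\strucB$ now maps homomorphically to $\strucA$.
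\end{proof}

\section{Conclusion}

To bound $\QN$ from below it is enough to play on a single pair of structures, provided that Duplicator is told which pebble the largest subformula will move. This gives a short proof of the exponential bound of \cite{VS24}, and bounds for $\klogic$ and $\exklogic$ whose exponents are within polylogarithmic factors of the upper bounds.

We do not know whether these factors can be removed. Our arguments also rely on relations of arity $k$, so they leave open the cases of graphs and of ordered structures raised in \cite{VS24}. Lemma~\ref{lem:halving} holds for all structures and may be of use there.

\end{document}
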